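# The Hardness of Generating Classical Correlations Approximately from Quantum Seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties who share a quantum state, called the seed, wish to sample a given joint distribution without communicating. Chen, Lin, Lin, Wei and Yao showed by a reduction from SUBSET-SUM that deciding whether this can be done exactly is NP-hard. We prove that the problem remains hard with any constant gap. For all constants $\varepsilon>0$ and $k$, it is NP-hard to distinguish targets that $s$ EPR pairs generate exactly from targets for which every seed with $s+k$ qubits per party, pure or mixed, achieves fidelity at most $\varepsilon$. Consequently, for every fixed error below one, the approximate positive semi-definite rank is NP-hard to approximate within any constant factor. We also show that the exact problem is complete for the existential theory of the reals, even when the seed consists of EPR pairs.

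## 1 Introduction

A *classical correlation* is a probability distribution $P=[P(x,y)]$ on pairs of outcomes. A bipartite seed state *generates* $P$ if Alice and Bob can measure their shares locally so that their outcomes are distributed according to $P$. Chen, Lin, Lin, Wei and Yao [CLL+23] asked how hard it is to decide whether a given seed generates a given target. Their main theorem states that this is NP-hard for pure seeds.

Their reduction stores a SUBSET-SUM instance in the Schmidt coefficients of the seed. Its instances become easy when the coefficients have only logarithmically many bits, so it says nothing about generation with constant error. It also leaves open the exact complexity of the problem. We answer both questions, using only EPR pairs as the given seed.

### Contributions

- We prove that it is NP-hard to distinguish exact generation from fidelity at most $\varepsilon$, for every constant $\varepsilon>0$ (Theorem 2.1). In the negative case the parties may replace the given seed by any other state, and may use any constant number of extra qubits.
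- We deduce that the best achievable fidelity and the approximate PSD-rank have no constant-factor approximation unless P = NP (Corollary 2.2).
- We prove that the exact problem for pure seeds is $\exists\mathbb R$-complete (Theorem 3.1).

Our targets grow with the input, whereas the target in [CLL+23] is fixed. The degree of the polynomial bounding our first reduction depends on $\varepsilon$ and $k$, and we do not optimize it.

### Related work

The smallest seed for $P$ is determined by its positive semi-definite rank (PSD-rank) [JSWZ13]. The smallest seed for approximate generation is determined by the approximate PSD-rank [JWYZ14]. Computing the nonnegative rank is NP-hard [Vav10], and computing the real PSD-rank is $\exists\mathbb R$-complete [Shi17]. Both results concern exact factorizations. Approximate PSD factorizations of fixed size can be found in polynomial time [BDL16].

More recently, Bruno and Vaccaro [BV26] proved that Wyner's common information and the common entropy are NP-hard to approximate within an inverse-polynomial additive error. Gillis et al. [GSSV26] studied the complexity of fitting entrywise powers of low-rank matrices. We know of no earlier constant-gap hardness result for generating correlations from pure seeds.

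Our proof borrows several ideas. Lemma 2.3 adapts Håstad's long code test [Hås01]. Making two random sets overlap in only a few coordinates comes from the quantum sampling of disjoint sets [AST+03]. Comparing pairs with no bad coordinate to pairs with exactly one follows Razborov's disjointness argument [Razb92]. We also use cut norms and minimax decompositions [FK99, Gow10], and an information bound of the kind used in parallel repetition [Raz98].

### Preliminaries

Let $\Phi_d=d^{-1/2}\sum_{i=1}^d|i\rangle|i\rangle$, so that $\Phi_{2^s}$ is $s$ EPR pairs. This state generates $P$ if and only if $P(x,y)=\operatorname{tr}(A_xB_y)/d$ for two POVMs $\{A_x\},\{B_y\}$ on $\mathbb C^d$. Correlations in an input are listed explicitly with rational entries.

The PSD-rank of $Q$ is the least $r$ such that $Q(x,y)=\operatorname{tr}(G_xH_y)$ for some $r\times r$ complex PSD matrices $G_x,H_y$. If one party's share of a seed has dimension $r$, every correlation generated from it has PSD-rank at most $r$. Indeed, take as factors that party's POVM elements and its unnormalized states conditioned on the other party's outcome.

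The fidelity of two correlations is $F(P,Q)=\sum\sqrt{P(x,y)Q(x,y)}$. Their total variation distance is at least $1-F(P,Q)$. For matrices, $\|\cdot\|_p$ is the Schatten $p$-norm. The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems reducible in polynomial time to the real solvability of polynomial equations and inequalities.

## 2 The case that errors are allowed

### 2.1 On the computational complexity

**Theorem 2.1.** *Fix $\varepsilon\in(0,1)$ and an integer $k\ge0$. Given a correlation $P$ and an integer $s$, it is NP-hard to distinguish the following cases.*

- *Yes: $s$ EPR pairs generate $P$ exactly.*
- *No: $F(P,Q)\le\varepsilon$ for every correlation $Q$ of PSD-rank at most $2^{s+k}$. In particular, this holds for every $Q$ generated from a seed in which one party has at most $s+k$ qubits.*

*The reduction is deterministic, and $2^s$ is polynomially bounded.*

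Following [JWYZ14], the $\delta$-approximate PSD-rank of $P$ is the least PSD-rank of a correlation $Q$ with $F(P,Q)\ge1-\delta$. Taking $\varepsilon$ small and $k$ large gives the following.

**Corollary 2.2.** *Unless P = NP, no polynomial-time algorithm approximates either of the following within a constant factor:*

1. *the best fidelity with which a given pure seed generates a given correlation;*
2. *the $\delta$-approximate PSD-rank, for any fixed $\delta\in[0,1)$.*

The target will be a high tensor power of a correlation in which both parties usually measure in the standard basis. Occasionally Alice tests the phases around a cycle of a graph, or Bob tests the phase along an edge. These tests interfere in about $c$ coordinates, for a large constant $c$. We show that every low-rank strategy is described by short bit strings attached to basis points. Such strings carry almost no information about a typical coordinate, so they give a strategy for a single test. In the No case, that strategy must put substantial weight on outcomes that are rare under the target.

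### 2.2 A hard problem about signed cycles

A *signed cycle system of degree $n$* consists of the following data.

- A directed graph whose vertex set $V$ is divided into equal layers $V_1,\dots,V_7$, indexed modulo 7. Edges go from $V_l$ to $V_{l+1}$, and all in-degrees and out-degrees equal $n$.
- A nonempty set of directed 7-cycles, called *faces*, each with a sign $\sigma_f\in\{\pm1\}$.

We require that a uniformly random face $(p_1,\dots,p_7)$ satisfies:

- (R1) each $(p_l,p_{l+1})$ is uniform among the edges from $V_l$ to $V_{l+1}$;
- (R2) $\Pr[p_{l'}=q\mid p_l=p]\le1/n$ for all $l\ne l'$, $p\in V_l$ and $q\in V_{l'}$.

**Lemma 2.3.** *For every even $M\ge4$ and every $\gamma>0$ there is an $n$ such that the following cases are NP-hard to distinguish for systems of degree $n$.*

- *Yes: there are unit complex numbers $g(e)$ such that every face satisfies $\prod_{e\in f}g(e)=\sigma_fe^{i\theta_f}$ with $|\theta_f|\le2\pi/M$.*
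- *No: $\big|\mathbb E_f\,\sigma_f\prod_{e\in f}g(e)\big|\le\gamma$ for every function $g$ from edges to $[-1,1]$.*

*Proof.* We reduce from Label Cover [ALM+98, Fei98, Raz98]. An instance is a simple $D$-regular bipartite graph on $U\cup W$ with maps $\pi_{uw}:[L]\to[L]$. A labeling $\ell$ satisfies the edge $uw$ if $\pi_{uw}(\ell_u)=\ell_w$. For every $\delta>0$ there are constants $D,L$ for which it is NP-hard to decide whether all edges can be satisfied or at most a $\delta$ fraction can. The usual instances are biregular, and copying vertices makes the two degrees equal. We take $\delta=(\gamma/M)^2$.

*Construction.* A vertex of the system consists of a layer, an *owner*, an *index* in $[D]$ and a *tag* in $\mathbb Z_M^L$. Owners lie in $W$ for layers 1–3 and in $U$ for layers 4–7. For $l\notin\{3,7\}$, join vertices of $V_l$ and $V_{l+1}$ that have the same owner. For $l\in\{3,7\}$, join those with adjacent owners and equal indices. The degree is $n=DM^L$.

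A 7-cycle has two owners $u,w$ and tags $z_1,\dots,z_7$. Write $\pi=\pi_{uw}$. The cycle is a face of sign $(-1)^b$ if
$$z_2\circ\pi+z_4+z_5+z_6=\mu+b\tfrac M2\mathbf 1\qquad\text{for some }\mu\in\{0,1\}^L,\ b\in\{0,1\}.$$
This equation can be solved for any one of $z_4,z_5,z_6$. Hence, given the owners, any two tags of a random face are independent and uniform. The indices are uniform, independent of the tags, and mutually independent apart from the two imposed equalities. This gives (R1) and (R2).

*Yes case.* Let $\zeta=e^{2\pi i/M}$ and let $\ell$ satisfy every edge. If $e$ enters a vertex of layer 2, 4, 5 or 6 with owner $o$ and tag $z$, put $g(e)=\zeta^{z(\ell_o)}$. Otherwise put $g(e)=1$. The product around a face is $(-1)^b\zeta^{\mu(\ell_u)}$, as required.

*No case.* For $\alpha\in\mathbb Z_M^L$ let $\chi_\alpha(z)=\zeta^{\alpha\cdot z}$, and let $|\alpha|$ be the size of its support. Define $\pi\alpha$ by $(\pi\alpha)_j=\sum_{\pi(\ell)=j}\alpha_\ell$. Fix $g$ and $uw$, and put
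$$A_\beta(p_1,p_3)=\mathbb E_{p_2}\,g(p_1p_2)\chi_\beta(z_2)g(p_2p_3),$$
where $p_2$ is uniform among the common neighbors with the relevant owner. Define $B_\alpha(p_3,p_5)$ and $C_\alpha(p_5,p_7)$ in the same way through $p_4$ and $p_6$. The functions $A_\beta$ depend only on $w$, and the functions $C_\alpha$ only on $u$. In this proof $\|\cdot\|$ is the $L^2$ norm for the uniform measure. Parseval's identity shows that $\sum_\beta\|A_\beta\|^2$, $\sum_\alpha\|B_\alpha\|^2$ and $\sum_\alpha\|C_\alpha\|^2$ are at most 1.

Let $\mathrm{bias}_{uw}$ be the mean of $\sigma_f\prod_{e\in f} g(e)$ over faces with these owners. Expanding the face equation in characters gives
$$\mathrm{bias}_{uw}=\sum_\alpha c_\alpha\,\mathbb E\big[A_{\pi\alpha}(p_1,p_3)B_\alpha(p_3,p_5)\chi_\alpha(z_5)C_\alpha(p_5,p_7)g(p_7p_1)\big].$$
Here $p_1,p_3,p_5$ are independent and uniform, $p_7$ has the index of $p_1$ and an independent uniform tag, and $c_\alpha=\mathbb E_{\mu,b}(-1)^b\overline{\chi_\alpha}(\mu+b\frac M2\mathbf 1)$. The coefficient $c_\alpha$ vanishes unless $\sum_\ell\alpha_\ell$ is odd. In that case
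$$|c_\alpha|^2\le\cos(\pi/M)^{2|\alpha|}\le M^2/|\alpha|.$$

After taking absolute values and averaging over $p_7$, Cauchy–Schwarz bounds each expectation by $\|A_{\pi\alpha}\|\|B_\alpha\|\|C_\alpha\|$. A second application gives
$$\mathrm{bias}_{uw}^2\le M^2\sum_{\alpha:\ \sum_\ell\alpha_\ell\text{ odd}}\|A_{\pi\alpha}\|^2\|C_\alpha\|^2/|\alpha|.$$

Let each $u$ choose $\alpha$ with probability $\|C_\alpha\|^2$, and then a uniform label in its support. Let each $w$ do the same using $\|A_\beta\|^2$. In all remaining cases use an arbitrary label. If $\sum_\ell\alpha_\ell$ is odd and $\beta=\pi\alpha$, then $\beta\neq0$ and every label in its support has a preimage in the support of $\alpha$. The edge is then satisfied with probability at least $1/|\alpha|$. Therefore $\mathbb E_{uw}\,\mathrm{bias}_{uw}^2\le M^2\delta=\gamma^2$. ∎

### 2.3 The target correlation

Fix an even integer $c\ge4$ and a system of degree $n$, with Yes and No cases as in Lemma 2.3 for $M=c$. Let $\eta$ be the reciprocal of a large integer, and set
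$$d=|V|,\qquad \kappa=1-c^{-2},\qquad t=cn/\eta^2 .$$
We write $o(1)$ for a quantity that tends to zero as $\eta\to0$, uniformly over systems of degree $n$, when the other constants are fixed. Note that $t\eta^3\to0$ and $t\eta\to\infty$.

Each party has two kinds of output symbols, and each symbol has a support in $V$.

- Both parties have a *plain* symbol $p$ with support $\{p\}$ for every $p\in V$.
- Alice has a *wide* symbol $(f,\xi)$ for every face $f$ and every choice of signs $(\xi_e)_{e\in f}$ with product $\sigma_f$. Its support is the vertex set of $f$.
- Bob has a *wide* symbol $(e,\tau)$ for every edge $e$ and sign $\tau$. Its support is the pair of endpoints of $e$.

In set operations a symbol stands for its support. Give Alice's symbols weights $a(x)$ and Bob's symbols weights $b(y)$. Plain symbols have weight $1-\eta$. Each party's wide symbols have equal weights, chosen so that
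$$\sum_{x\ni p}a(x)=\sum_{y\ni p}b(y)=1\qquad\text{for all }p\in V.$$
This is possible by (R1). Drawing symbols *given $p$* means drawing them independently from these distributions. Such a symbol is wide with probability $\eta$.

If $|x\cap y|=2$, then $x=(f,\xi)$ and $y=(e,\tau)$ with $e\in f$. We call this pair a *double*, with sign $\xi_e\tau$. Given $p$, the pair $(x,y)$ is a double with probability $\eta^2/n=c/t$, and both signs are equally likely. By (R2), given $p$ we also have
$$\sum_{q\ne p}\Pr[q\in x]^2\le 6c/t,\qquad \sum_{q\ne p}\Pr[q\in y]^2\le6c/t.\tag{1}$$

Define
$$P_0(x,y)=\frac{a(x)b(y)}d\cdot\begin{cases}0,&x\cap y=\emptyset,\\1,&|x\cap y|=1,\\2\pm2\kappa,&(x,y)\text{ is a double of sign }\pm.\end{cases}$$
The entries sum to $d^{-1}\sum a(x)b(y)|x\cap y|=1$. Our target is $P=P_0^{\otimes t}$.

**Lemma 2.4.** *In the Yes case, $\Phi_{d^t}$ generates $P$ exactly.*

*Proof.* It suffices to generate $P_0$ from $\Phi_d$. A plain symbol $p$ receives the operator $(1-\eta)|p\rangle\langle p|$. For $y=(e,\tau)$ with $e=(p,q)$, put $B_y=b(y)|\psi\rangle\langle\psi|$, where $|\psi\rangle=|p\rangle+\tau g(e)|q\rangle$.

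For $x=(f,\xi)$, choose a vector $\phi$ supported on $f$, with entries of modulus one, such that
$$\phi(q)=\phi(p)\,\xi_e\,g(e)\,e^{-i\theta_f/7}\qquad\text{for each }e=(p,q)\in f.$$
The multipliers have product 1, so $\phi$ exists. Let $\kappa_f=\kappa/\cos(\theta_f/7)$, which lies in $(0,1]$ because $|\theta_f|\le2\pi/c$. Put
$$A_x=a(x)\Big(\kappa_f|\phi\rangle\langle\phi|+(1-\kappa_f)\sum_{p\in f}|p\rangle\langle p|\Big).$$

Summing over $\xi$, or over $\tau$, cancels all off-diagonal entries. Hence both families are POVMs. If $|x\cap y|\le1$, then $\operatorname{tr}(A_xB_y)=a(x)b(y)|x\cap y|$. For a double, $|\langle\phi|\psi\rangle|^2=2+2\xi_e\tau\cos(\theta_f/7)$, so $\operatorname{tr}(A_xB_y)=a(x)b(y)(2+2\kappa\xi_e\tau)$. ∎

### 2.4 The local form of low-rank matrices

We first replace PSD-rank by ordinary rank.

**Lemma 2.5.** *Suppose $\sum\sqrt{P(X,Y)}\,|N(X,Y)|\le\theta\|N\|_2$ for every real matrix $N$ of rank at most $2r$. Then $F(P,Q)\le4\theta$ for every correlation $Q$ of PSD-rank at most $r$.*

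*Proof.* Write $Q(X,Y)=\operatorname{tr}(G_XH_Y)$. For independent standard complex Gaussian vectors $g,g'\in\mathbb C^r$, let $N(X,Y)=\operatorname{Re}(g^\dagger G_X^{1/2}H_Y^{1/2}g')$. This matrix has rank at most $2r$. Entrywise, $\mathbb EN^2=Q/2$ and $\mathbb EN^4\le4Q^2$, so Hölder's inequality gives $\mathbb E|N|\ge\sqrt Q/(4\sqrt2)$. Also $\mathbb E\|N\|_2\le1/\sqrt2$. Take expectations in the hypothesis. ∎

An output $X=(x_1,\dots,x_t)$ has support $x_1\times\dots\times x_t\subseteq V^t$ and weight $a(X)=\prod_i a(x_i)$, and likewise for $Y$. Drawing outputs given $v\in V^t$ is done coordinatewise. On intersecting pairs, define the measure
$$m(X,Y)=a(X)b(Y)/d^t.$$
Then $\int|X\cap Y|\,dm=1$, so $m$ has mass at most 1. For a real function $h$ on intersecting pairs, extended by zero, define
$$\|h\|_\square=\mathbb E_{v\in V^t}\ \max_{u,w}\ \mathbb E\big[h(X,Y)u(X)w(Y)\mid v\big],$$
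where $u,w$ range over $\pm1$-valued functions.

**Lemma 2.6.** *If $|h|\le1$ and $H(X,Y)=\sqrt{a(X)b(Y)}\,h(X,Y)$, then*
$$d^{-t}\|H\|_4^4\le e^{360c}\|h\|_\square^{1/4}+o(1).$$

*Proof.* Write $h_4=h(X,Y)h(X,Y')h(X',Y)h(X',Y')$. Then
$$\|H\|_4^4=\sum a(X)a(X')b(Y)b(Y')\,h_4 .$$
In one coordinate, let $\iota(x,x',y,y')$ indicate that each of $x,x'$ meets each of $y,y'$. Multiplying the summand by the product of the $t$ indicators does not change it.

Call a $2\times2$ array of vertices *admissible* if its rows are equal or its columns are equal. Let $\iota'(x,x',y,y')$ count the admissible arrays whose two rows lie in $x$ and $x'$ respectively, and whose two columns lie in $y$ and $y'$ respectively. We have $\iota'\le8\iota$.

If at least two of the four symbols are plain, then $\iota'=\iota$:

- If $x,x'$ are plain, there is one candidate array, and it is counted exactly when $\iota=1$. The case of $y,y'$ is symmetric.
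- If $x,y$ are plain, both quantities vanish unless $x=y=\{p\}$. In that case three entries of the array equal $p$, and admissibility forces the fourth. Both quantities then indicate that $p\in x'\cap y'$. The other mixed cases are symmetric.

Give a quadruple the weight $a(x)a(x')b(y)b(y')/d$. By (1), the weighted sum of $\iota'$ is at most $1+12c/t$. Quadruples with $\iota=1$ and at least three wide symbols have total weight $O(\eta^3)$. To see this, choose a vertex of $x\cap y$, then $x'$ through one of the at most two vertices of $y$, and $y'$ through one of the at most seven vertices of $x$. Replacing $\iota$ by $\iota'$ one coordinate at a time therefore changes $d^{-t}\|H\|_4^4$ by at most
$$t\cdot O(\eta^3)\cdot\big(1+12c/t+O(\eta^3)\big)^{t}=o(1).$$

After the replacement, the sum equals $\sum\operatorname{tr}(H_{11}H_{21}^TH_{22}H_{12}^T)$. It runs over $2\times2$ arrays of points of $V^t$ that are admissible in every coordinate. Here $H_{ij}$ is $H$ restricted to those $X$ containing row $i$ and those $Y$ containing column $j$ of the array.

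By Hölder's inequality and AM–GM, each trace is at most $\frac14\sum_{i,j}\|H_{ij}\|_4^4$. An admissible array is determined by any entry $v$ together with its row neighbor $v'$ and column neighbor $v''$. Summing over all triples $(v,v',v'')$, we bound the total by $\sum_vT_v$, where
$$T_v=\mathbb E\big[\,|X\cap X'|\,|Y\cap Y'|\,h_4\mid v\big].$$

Fix $v$. By (1), both $\mathbb E|X\cap X'|^2$ and $\mathbb E|Y\cap Y'|^2$ are at most $B=e^{288c}$. Put
$$Z(Y,Y')=\mathbb E_{X,X'}|X\cap X'|h_4=\sum_{v'}\big(\mathbb E_X\mathbf 1[v'\in X]h(X,Y)h(X,Y')\big)^2 .$$
Then $0\le Z\le B$, so $T_v\le(B\,\mathbb EZ^2)^{1/2}\le B(\mathbb EZ)^{1/2}$. Furthermore,
$$\mathbb EZ=\mathbb E_{X,X'}|X\cap X'|\big(\mathbb E_Yh(X,Y)h(X',Y)\big)^2\le(B\,\mathbb Eh_4)^{1/2}.$$
Fixing $X'$ and $Y'$ shows that $\mathbb Eh_4\le\max_{u,w}\mathbb E[h(X,Y)u(X)w(Y)\mid v]$. Thus $T_v$ is at most $B^{5/4}$ times the fourth root of this maximum. Average over $v$ and use concavity. ∎

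A *local form of length $K$* is a function
$$S(X,Y)=\sum_{v\in X\cap Y}\langle\mathbf u_v(X),\mathbf w_v(Y)\rangle,\qquad \mathbf u_v(X),\mathbf w_v(Y)\in\{\pm1\}^K .$$

**Lemma 2.7.** *For all $R,\delta>0$ there are $\lambda$ and $K$, depending only on $c,R,\delta$, such that the following holds for small enough $\eta$. If $N$ is real with rank at most $Rd^t$ and $\|N\|_2=1$, then $\nu=N/\sqrt m$ satisfies*
$$\int\Big|\nu-\frac\lambda KS\Big|\,dm\le2\delta$$
*for some local form $S$ of length $K$.*

It is essential that $\lambda$ and $K$ do not depend on $n$.

*Proof.* For $|h|\le1$, Hölder's inequality gives
$$\int h\nu\,dm=d^{-t/2}\operatorname{tr}(H^TN)\le d^{-t/2}\|H\|_4\|N\|_{4/3}\le\big(Rd^{-t}\|H\|_4^4\big)^{1/4}.$$
By Lemma 2.6 there is $\lambda=\lambda(c,R,\delta)$ such that, for small $\eta$, this is at most $\delta$ whenever $\|h\|_\square\le1/\lambda$. Since $\int\nu^2\,dm\le1$, the integral never exceeds 1. Hence
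$$\int h\nu\,dm\le\delta+\lambda\|h\|_\square\qquad\text{for all }|h|\le1.$$

Now $\|h\|_\square$ is the maximum of $\int hS\,dm$ over local forms $S$ of length 1. By the minimax theorem, some convex combination $\bar S$ of such forms satisfies $\int|\nu-\lambda\bar S|\,dm\le\delta$. Let $S$ be the sum of $K=\lceil\lambda^2/\delta^2\rceil$ independent samples from this combination. Each sample is bounded by $|X\cap Y|$, so
$$\mathbb E\int|\bar S-S/K|\,dm\le K^{-1/2}\int|X\cap Y|\,dm\le\delta/\lambda .$$
Some choice of the samples attains this bound. ∎

### 2.5 A necessary condition for local forms

Throughout this subsection the system is in the No case. We begin with a single coordinate. Write $\omega(K)=4K\,2^{8K}$.

**Lemma 2.8.** *Suppose each $p\in V$ has two distributions $\mathcal A_p,\mathcal B_p$ on $\{\pm1\}^K$. Suppose each wide $x$ has a coupling $(\mathbf u_p)_{p\in x}$ of the $\mathcal A_p$, and each wide $y$ has a coupling $(\mathbf w_p)_{p\in y}$ of the $\mathcal B_p$. Let*
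$$J_\pm=\mathbb E\Big|\sum_{p\in y}\langle\mathbf u_p,\mathbf w_p\rangle\Big|,$$
*where $(x,y)$ is a uniform double of sign $\pm$ and the two couplings are sampled independently. Then $J_+\le13J_-+\omega(K)\gamma$.*

*Proof.* Let $J_\pm^{l}$ be the same expectation with Bob's edge leaving layer $l$. Fix $l$. Write each face as $p_0,p_1,\dots,p_7=p_0$, with edges $e_j=(p_{j-1},p_j)$ and $p_6\in V_l$.

For a face $f$ and $\tau\in\{\pm1\}^7$, define a Markov chain $\beta_0,\dots,\beta_7$. Draw $\beta_0$ from $\mathcal B_{p_0}$. Draw $\beta_j$ from the coupling of $(e_j,\tau_j)$, conditioned on its value at $p_{j-1}$ being $\beta_{j-1}$. With $\mathbf u\sim\mathcal A_{p_0}$ independent of the chain, put
$$\Delta(f,\tau)=\mathbb E\,|\langle\mathbf u,\beta_0\rangle+\langle\mathbf u,\beta_7\rangle|.$$

Take a uniform wide symbol $x=(f,\xi)$, sample its coupling independently of the chain, and let $k_j=\langle\mathbf u_{p_j},\beta_j\rangle$. Then $\Delta(f,\tau)=\mathbb E|k_0+k_7|$. Also, $\mathbb E|k_{j-1}+k_j|$ is the expectation associated with the double $(x,(e_j,\tau_j))$. We have the identity
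$$k_0+k_7=(k_0+k_1)-(k_1+k_2)+\dots+(k_6+k_7).$$
Use it first with $\tau=-\xi$, and then with the vector $\tau'$ obtained from $-\xi$ by changing its last sign. The triangle inequality gives
$$\mathbb E\Delta(f,-\xi)\le\sum_{l'}J_-^{l'},\qquad J_+^l\le\mathbb E\Delta(f,\tau')+\sum_{l'\ne l}J_-^{l'}.\tag{2}$$

Given $f$, the vectors $\tau'$ and $-\xi$ are uniform subject to having products $\sigma_f$ and $-\sigma_f$ respectively. Consequently
$$\mathbb E\Delta(f,\tau')-\mathbb E\Delta(f,-\xi)=2\,\mathbb E_{f,\tau}\big[\sigma_f\,\tau_1\cdots\tau_7\,\Delta(f,\tau)\big],\tag{3}$$
where $\tau$ is uniform on $\{\pm1\}^7$.

Expand $\Delta$ over the $2^{8K}$ possible sequences $\beta_0,\dots,\beta_7$. Each term is a function of $p_0$ bounded by $2K$, times seven transition probabilities, the $j$-th depending only on $(e_j,\tau_j)$. Multiply by $\tau_1\cdots\tau_7$, average over $\tau$, and absorb the function of $p_0$ into the factor for $e_1$. The result has the form $2K\prod_jg(e_j)$ with $|g|\le1$.

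By the No case of Lemma 2.3, (3) is therefore at most $\omega(K)\gamma$. Combine this with (2) and average over $l$. ∎

We now pass to $t$ coordinates. Among intersecting pairs $(X,Y)$, define two families:

- $\mathcal G_j$ contains the pairs with $j$ positive doubles and no negative double.
- $\mathcal H_j$ contains the pairs with $j-1$ positive doubles and exactly one negative double.

All doubles have equal weight, and the two signs are equally numerous. Hence
$$m(\mathcal H_j)=j\,m(\mathcal G_j).\tag{4}$$

**Lemma 2.9.** *For every local form $S$ of length $K$ and every $1\le j\le2c$,*
$$\int_{\mathcal G_j}|S|\,dm\le\frac{13}j\int_{\mathcal H_j}|S|\,dm+\omega(4^cK)\gamma+o(1).$$

*Proof.* By (4), it suffices to compare the conditional means of $|S|$, with factor 13 and the same error. The two conditional distributions can be sampled as follows.

1. Choose a uniform set $I$ of $j-1$ coordinates, and put uniform positive doubles on it.
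2. Choose a uniform $i\notin I$. Put a uniform double there, positive for $\mathcal G_j$ and negative for $\mathcal H_j$.
3. For every other coordinate $r$, choose a uniform $z_r\in V$ and draw $x_r,y_r$ given $z_r$. Condition on the event $\mathcal E$ that none of these pairs is a double.

For every choice of the $z_r$, the event $\mathcal E$ has probability $(1-c/t)^{t-j}=e^{-c}+o(1)$.

*Removing the conditioning.* Fix the choices in steps 1 and 2, and fix the $z_r$. On $\mathcal E$, the set $X\cap Y$ is the fixed set $\Omega=\prod_{r\in I\cup\{i\}}y_r\times\{z\}$ of size $2^j$. The sum
$$S_\Omega=\sum_{v\in\Omega}\langle\mathbf u_v(X),\mathbf w_v(Y)\rangle$$
is defined also outside $\mathcal E$. We claim that $\mathbb E[\,|S_\Omega|\mid\mathcal E]=\mathbb E|S_\Omega|+o(1)$.

The bounded function $|S_\Omega|$ depends on $X$ and on $Y$ through $2^jK$ bits each. It is therefore a bounded combination of boundedly many indicators of rectangles. Put $h=\mathbf 1_{\mathcal E}-\Pr[\mathcal E]$. By Cauchy–Schwarz twice, the correlation of $h$ with any rectangle is at most the fourth root of
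$$\mathbb E\,h(X,Y)h(X,Y')h(X',Y)h(X',Y'),\tag{5}$$
where $X',Y'$ are independent copies.

In one coordinate, two of these four pairs can both be doubles only if at least three symbols are wide. So for any $q$ of the four pairs, the probability that none is a double in that coordinate is $1-qc/t+O(\eta^3)$. Over all coordinates of step 3, the probability is $e^{-qc}+o(1)$. Expanding (5) gives $(e^{-c}-e^{-c})^4+o(1)=o(1)$, which proves the claim. From now on we omit the conditioning.

*Making the marginals consistent.* Fix the choices in step 1. For $z\in V^{[t]\setminus I}$, let $\mathbf U_z(X)$ be the concatenation of the strings $\mathbf u_{(v,z)}(X)$ over $v\in\prod_{r\in I}y_r$. Its length is $K'=2^{j-1}K\le4^cK$. Let $\mathcal A_z$ be its law when the coordinates of $X$ outside $I$ are drawn given $z$. Let $\mathcal A_{z,i,x}$ be the law conditioned further on $x_i=x$.

These coordinates are independent, so their mutual informations with $\mathbf U_z$ sum to at most $K'$ bits. Each is wide with probability $\eta$. Pinsker's inequality gives, for every $z$,
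$$\mathbb E_{i\notin I}\ \mathbb E_x\big[d_{\rm TV}(\mathcal A_{z,i,x},\mathcal A_z)\mid x\text{ wide}\big]\le\sqrt{\frac{K'}{\eta(t-j+1)}}=o(1),\tag{6}$$
where $x$ is drawn given $z_i$. Define $\mathbf W_z(Y)$ and $\mathcal B_z$ analogously. They satisfy the same bound.

Now fix $i$ and the vertices $z_{-i}$ in the other coordinates outside $I$. For a wide symbol $x_i=x$, drawing the rest of $X$ gives a joint law for the strings $\mathbf U_{(p,z_{-i})}$, $p\in x$. By maximal coupling, modify each string so that its law becomes exactly $\mathcal A_{(p,z_{-i})}$. Do the same for Bob. The resulting couplings satisfy the hypotheses of Lemma 2.8. Before modification,
$$S_\Omega=\sum_{p\in y_i}\langle\mathbf U_{(p,z_{-i})},\mathbf W_{(p,z_{-i})}\rangle .$$

Consider a uniform double of either sign and a uniform $p\in y_i$. Then $p$ is uniform in $V$, and each of $x_i,y_i$ is marginally a uniform wide symbol containing $p$. By (6), the modifications change $\mathbb E|S_\Omega|$ by $o(1)$ on average over $i$ and $z_{-i}$. Apply Lemma 2.8 with length $K'$ and average over all the fixed choices. ∎

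### 2.6 The proof of Theorem 2.1

**Proposition 2.10.** *For every even $c\ge4$ and every $R\ge1$ there is $\gamma>0$ with the following property. For every $n$ and all small enough $\eta$, in the No case every correlation $Q$ of PSD-rank at most $Rd^t/2$ satisfies $F(P,Q)\le128/\sqrt c$.*

*Proof.* Choose $\delta$ with $2c\,4^c\cdot28\delta\le1/(2\sqrt c)$, and take $\lambda,K$ from Lemma 2.7. Then choose $\gamma$ with
$$2c\,4^c\,(\lambda/K)\,\omega(4^cK)\,\gamma\le1/(4\sqrt c).$$
None of these choices depends on $n$.

Let $N$ be real with rank at most $Rd^t$ and $\|N\|_2=1$, and put $\nu=N/\sqrt m$. Lemmas 2.7 and 2.9 give, for $1\le j\le2c$,
$$\int_{\mathcal G_j}|\nu|\,dm\le\frac{13}j\int_{\mathcal H_j}|\nu|\,dm+28\delta+\frac\lambda K\omega(4^cK)\gamma+o(1).\tag{7}$$

Let $\mathcal G$ be the union of the $\mathcal G_j$ with $c/4\le j\le2c$. All sums over $j$ below use this range. On $\mathcal G_j$ we have $P=\rho^jm$, where $\rho=2+2\kappa\le4$. Multiply (7) by $\rho^{j/2}\le4^c$ and sum. For small $\eta$ the errors total at most $1/\sqrt c$. The sets $\mathcal H_j$ are disjoint, so Cauchy–Schwarz and (4) give
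$$\begin{aligned}\sum_{\mathcal G}\sqrt P\,|N|&\le13\Big(\sum_j\frac{\rho^jm(\mathcal H_j)}{j^2}\Big)^{1/2}+\frac1{\sqrt c}\\&=13\Big(\sum_j\frac{P(\mathcal G_j)}j\Big)^{1/2}+\frac1{\sqrt c}\ \le\ \frac{27}{\sqrt c}.\end{aligned}$$

Under $P$, the number of positive doubles is binomial with mean $c(1+\kappa)/2\in[c/2,c]$. By Chebyshev's inequality, it leaves $[c/4,2c]$ with probability at most $16/c$. The expected number of negative doubles is $c(1-\kappa)/2=1/(2c)$. Thus the complement of $\mathcal G$ has probability at most $17/c$, and it contributes at most $\sqrt{17/c}$ to $\sum\sqrt P|N|$.

Altogether $\sum\sqrt P|N|\le32/\sqrt c$, and Lemma 2.5 completes the proof. ∎

*Proof of Theorem 2.1.* Put $q=\lceil4/\varepsilon^2\rceil$ and $R=2^{k+2}q$, and take an even $c\ge(256/\varepsilon)^2$. Choose $\gamma$ by Proposition 2.10, then $n$ by Lemma 2.3 with $M=c$, and then a small enough $\eta$. All of these, and hence $t$, are constants. So $P$ can be written down in polynomial time.

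It remains to make the dimension a power of two. Let $s$ be least with $2^s\ge qd^t$, and let $\ell=\lfloor2^s/d^t\rfloor$. Put $p=\ell d^t/2^s$, so that $1-p\le1/q$. The reduction outputs $s$ and the block-diagonal correlation $P'=pP\oplus[\,1-p\,]$.

In the Yes case, both parties test whether their share of $\Phi_{2^s}$ lies in the span of the first $\ell d^t$ basis vectors. If it does, they hold $\Phi_\ell\otimes\Phi_{d^t}$ and apply Lemma 2.4. Otherwise both output the extra symbol. This generates $P'$.

In the No case, let $Q'$ have PSD-rank at most $2^{s+k}\le Rd^t/2$. Its restriction to the block of $P$ is zero, or is a multiple at most 1 of a correlation of no larger PSD-rank. Therefore
$$F(P',Q')\le128/\sqrt c+\sqrt{1/q}\le\varepsilon .\qquad∎$$

## 3 The case that no error is allowed

As in [CLL+23], a pure seed is specified by its rational squared Schmidt coefficients $\lambda_i$. We use the following theorem of Schaefer [Sch13]: it is $\exists\mathbb R$-hard to decide whether the vertices of a graph can be placed in the plane, with coincidences allowed, so that every edge has length one.

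**Theorem 3.1.** *Deciding whether a given pure seed generates a given correlation is $\exists\mathbb R$-complete, even when the seed consists of EPR pairs.*

*Proof.* By [CLL+23], the seed generates $P$ if and only if there are PSD matrices with $P(x,y)=\operatorname{tr}(G_xH_y)$ and $\sum_xG_x=\sum_yH_y=\operatorname{diag}(\sqrt{\lambda_i})$. Introduce variables for the numbers $\sqrt{\lambda_i}$ and for square roots of the matrices. This gives a polynomial system of polynomial size, so the problem is in $\exists\mathbb R$.

For hardness, take a graph and add isolated edges until its number of edges is a power of two. Let $V$ be the set of its $d=2^s$ oriented edges. Let $\mathcal Y$ consist of all pairs of opposite oriented edges, together with the directed fundamental cycles of a spanning forest. Regard edge vectors as complex numbers. The graph then has a placement if and only if some $h\in\mathbb C^V$ satisfies
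$$|h_p|=1\quad(p\in V),\qquad\sum_{p\in y}h_p=0\quad(y\in\mathcal Y).\tag{8}$$

Consider the list $(v_i)_{i\in\mathcal I}$ consisting of the standard basis vectors, the indicators $\mathbf 1_y$ for $y\in\mathcal Y$, the all-ones vector $\mathbf 1$, and a hypothetical solution $h$. The numbers $n_i=\|v_i\|^2$ and $T_{ij}=|\langle v_i,v_j\rangle|^2$ can be computed without knowing $h$. Indeed, (8) fixes the moduli of its entries and makes it orthogonal to $\mathbf 1$ and to every $\mathbf 1_y$.

Put $\delta=1/(d|\mathcal I|)$ and $P(i,j)=\delta^2T_{ij}/d$. Add one row and one column so that row $i$ and column $i$ each sum to $\delta n_i/d$, and all entries sum to 1. The new entries are nonnegative because $T_{ij}\le n_in_j$, $\delta\sum_in_i\le1$ and $d\ge2$.

If (8) is solvable, take $A_i=B_i=\delta v_iv_i^\dagger$ and complete each family to a POVM with one more element. Then $\Phi_d$ generates $P$.

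Conversely, suppose POVMs $\{A_i\},\{B_j\}$ generate $P$ from $\Phi_d$. The marginals give $\operatorname{tr}A_i=\operatorname{tr}B_i=\delta n_i$, and the diagonal gives $\operatorname{tr}(A_iB_i)=\operatorname{tr}A_i\operatorname{tr}B_i$. This forces $A_i=B_i=\delta v_i'v_i'^\dagger$ for some vectors with $|\langle v_i',v_j'\rangle|^2=T_{ij}$.

The vectors replacing the standard basis form an orthonormal basis. Choose their phases so that the vector replacing $\mathbf 1$ is again all ones. The vector replacing $\mathbf 1_y$ is supported on $y$, has entries of modulus one there, and has overlap $|y|$ in modulus with $\mathbf 1$. It is therefore a multiple of $\mathbf 1_y$. Hence the vector replacing $h$ solves (8). ∎
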